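\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\allowdisplaybreaks

\begin{document}
\title{On the Length of Locally Decodable Codes Near Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A perfectly smooth locally decodable code stores $K$ source symbols in $M$ coded symbols, so that any source symbol can be read from $N$ coded symbols with the load spread evenly. Its symbol rate $R_s$ is the size of a source symbol divided by that of a coded symbol. Sun and Jafar showed that the capacity is slightly above $N-1$ and that attaining it requires $M\geq N^K$. They asked which rates allow polynomial length. We show that a $1-o(1)$ fraction of the capacity is achievable with almost linear length, $M=K^{1+o(1)}$, and locality $N=K^{o(1)}$. For every fixed $0<\gamma<1$, it is also achievable with length $K^{1/\gamma+o(1)}$ and locality $2^{(\log K)^\gamma}$. Consequently, $K^{o(1)}$ databases support private information retrieval with rate $1-o(1)$ and upload $(1+o(1))\log K$ per database, and both quantities are asymptotically optimal. We also prove that linear codes of polynomial length must fall short of capacity, whatever the field and the symbol sizes. Length $K^C$ forces $R_s\leq N-2+K^{-\Omega(1/C)}$ and, for large $N$, $R_s\leq N-\Omega(N^{1/(C+1)})$.
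\end{abstract}

\newpage
\section{Introduction}
A locally decodable code (LDC) encodes $K$ source symbols of $L_w$ bits into $M$ coded symbols of $L_x$ bits, in such a way that a reader who wants one source symbol needs only $N$ coded symbols. The code is a perfectly smooth LDC (SLDC) if the reader can randomize this choice so that all coded symbols are accessed equally often. Three costs are involved: the length $M$, the locality $N$, and the number of bits read per bit recovered. The last cost is $N/R_s$, where $R_s=L_w/L_x$ is the symbol rate. Without coding, the length is $K$ and one bit is read per bit recovered. This work asks how much of that efficiency must be given up for smoothness.

Since their introduction by Katz and Trevisan \cite{KT}, LDCs have mostly been studied at symbol rates at most $1$. For constant locality, a long line of constructions \cite{Yekhanin,Efremenko,DG} has recently reached length $\exp((\log K)^{O(\log\log K)})$, in the work of Ball, Podolskii and Prior \cite{BPP}. With growing locality the length can be much smaller. Reed--Muller codes have polynomial length with polylogarithmic locality, and linear length is possible with locality $K^{o(1)}$ \cite{KMRS}. However, the decoders of these short codes read many bits for each bit that they recover. Decoding several points of a Reed--Muller code together reduces this overhead to the order of the degree \cite{CXY}, but at polynomial length the degree grows with $K$.

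Sun and Jafar \cite{SJ} started from the opposite end, following their work on the capacity of private information retrieval (PIR) \cite{CGKS,SJPIR}. They proved that the largest symbol rate of an SLDC is
\begin{align}
C^*(N,K)=N\left(1+1/N+\cdots+1/N^{K-1}\right)^{-1},
\end{align}
which lies between $N-1$ and $N$, and that the shortest code with this rate has length $N^K$. A related result for PIR appears in \cite{TSC}. They left open the question of which symbol rates allow polynomial length. Fosli, Ishai, Kolobov and Wootters \cite{FIKW} later gave PIR schemes that correspond to symbol rate $N-d$ and length $\exp(O(K^{1/d}))$ for fixed $N>d$. Letting $N$ and $d$ grow in their construction gives quasipolynomial length. The same issue arises for the amortized LDCs of Blocki and Zhang, where short codes with constant read overhead have been obtained by restricting the channel, sharing a secret key, or relaxing the decoder \cite{BZ,BZ2}. To our knowledge, no SLDC with polynomial length and locality $K^{o(1)}$ was known to reach even a constant fraction of capacity.

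Our main result is that one can have
\begin{align}
R_s=(1-o(1))\,C^*(N,K),\qquad M=K^{1+o(1)},\qquad N=K^{o(1)} \label{eq:headline}
\end{align}
simultaneously. Thus a vanishing relative loss in rate reduces the length from $N^K$ to almost linear. The locality can be lowered to $2^{(\log K)^\gamma}$, for any fixed $\gamma>0$, while the length remains polynomial.

The construction aligns interference by degree. The symbols read by the decoder are evaluations of one polynomial in many variables. The desired source symbol occupies a band of the highest degrees, and all interference lies below this band. The band is a vanishing fraction of the range of degrees, but in many variables it contains almost all monomials. We create the gap in degree with a threshold polynomial that is flat at the inputs of interest. The use of flatness to lower the degree of error terms is taken from \cite{BPP}. Alignment on sets of monomials goes back to Cadambe and Jafar \cite{CJ}, and the concentration of monomials by degree is familiar from the polynomial method \cite{CLP}.

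We complement \eqref{eq:headline} with converse bounds for linear codes. At polynomial length, the rate cannot exceed $N-2$ by any constant, and for large $N$ the gap to capacity is at least a power of $N$. In particular, for $N=2$ no positive constant symbol rate allows polynomial length. The classical two-query bounds \cite{GKST,KdW,DS} do not apply here, because they concern scalar codes or deteriorate exponentially with $L_x$. Our proof uses tensor powers of the coded symbols. Related product arguments have been used for PIR codes by Rao and Vardy \cite{RV}, and for restricted matching vector codes by Saraogi \cite{Saraogi}, whose bound has a form similar to the first of ours.

{\it Notation: We write $[a:b]$ for $\{a,\ldots,b\}$. Logarithms are to base $2$, and $h(\cdot)$ is the binary entropy function. The indicator of a statement $\mathcal P$ is $\mathbf 1[\mathcal P]$. For a vector $e$ of nonnegative integers, $|e|=\sum_ie_i$ and $t^e=\prod_it_i^{e_i}$. Asymptotic notation refers to $K\to\infty$.}

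\section{Problem Statement and Preliminaries}
\subsection{Smooth Codes}
We use the model of \cite{SJ}. The source symbols $W_1,\ldots,W_K$ are independent, with entropy $L_w$ each. The coded symbols $X_1,\ldots,X_M$ are functions of the source symbols, with entropy $L_x$ each. Throughout, $K,N\geq2$.

\begin{definition}[SLDC]
A code is an SLDC with locality $N$ if, for every $k\in[1:K]$, there is a nonempty family $\mathcal S_k$ of $N$-element subsets of $[1:M]$, called decoding sets, with two properties.
\begin{enumerate}
\item For every $S\in\mathcal S_k$, the symbols $(X_m)_{m\in S}$ determine $W_k$.
\item All positions $m\in[1:M]$ belong to the same number of sets in $\mathcal S_k$.
\end{enumerate}
Its symbol rate is $R_s=L_w/L_x$.
\end{definition}

The coded symbols together determine all source symbols, so $ML_x\geq KL_w$. That is,
\begin{align}
M\geq KR_s. \label{eq:trivial}
\end{align}

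\begin{definition}[Linear SLDC]
An SLDC is linear if, for some finite field $\F$ and integers $a,b$, each $W_k$ is uniform on $\F^a$ and each $X_m\in\F^b$ is a linear function of rank $b$ of the source symbols. Then $R_s=a/b$.
\end{definition}

The field and the integers $a,b$ may depend on $K$ in any way. Our constructions have $b=1$. If one of their coded symbols is identically zero, we store an arbitrary nonzero linear form in its place and let the decoder treat it as zero. This makes all entropies equal.

\subsection{Connection to Private Information Retrieval}
In PIR, each of $N$ databases stores all $K$ source symbols and answers one query from a user who wants $W_k$. A scheme is $T$-private if the joint distribution of the queries to any $T$ databases does not depend on $k$. When all answers have $L_x$ bits, its rate is $L_w/(NL_x)$. The upload cost of a database is the logarithm of its number of possible queries.

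\begin{observation}\label{obs}
Suppose that the positions of an SLDC are split into $N$ tables of size $M/N$, and that each decoding set contains one position from each table. Then querying a uniformly random set of $\mathcal S_k$ is a $1$-private PIR scheme with rate $R_s/N$ and upload cost $\log(M/N)$ per database.
\end{observation}

Indeed, smoothness makes each query uniform in its table. All our constructions have this form.

\section{Main Results}
\subsection{Achievability Results}
\begin{theorem}\label{thm:main}
Fix $0<\gamma\leq1$, and let $N=N(K)\leq K$ satisfy $\log N=(\log K)^{\gamma+o(1)}$. For all large $K$ there is a linear SLDC with locality $N$ and
\begin{align}
R_s\geq\left(1-\frac4{\log\log K}\right)N,\qquad M\leq N\cdot K^{1/\gamma+o(1)}.
\end{align}
\end{theorem}

The proof is in Section \ref{sec:main}. The choice $\gamma=1$, $N=\lceil K^{1/\log\log K}\rceil$ gives \eqref{eq:headline}, and by \eqref{eq:trivial} the exponent of the length is then optimal. The construction also tolerates collusion.

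\begin{corollary}\label{cor:pir}
For $N$ and $\gamma$ as in Theorem \ref{thm:main}, and any $T=(\log K)^{o(1)}$, there is a $T$-private PIR scheme with $N$ databases, rate $1-o(1)$, and upload cost at most $(1/\gamma+o(1))\log K$ per database.
\end{corollary}

For $\gamma=1$, each query is asymptotically as long as the index of the desired symbol, and the total download is asymptotically as long as the symbol itself. The upload cost is optimal, since \eqref{eq:trivial}, applied to the list of all possible answers, shows that at rate $1-o(1)$ some database has at least $(1-o(1))K$ queries.

Smoothness by itself protects only against a fraction of errors of order $1/N$. A subcode of our code withstands a constant fraction, and so gives short amortized LDCs for an unrestricted adversary.

\begin{corollary}\label{cor:errors}
Fix $0<\delta<1/4$. There is a binary linear code of length $K^{1+o(1)}$ that encodes $K$ blocks of $L=K^{o(1)}$ bits and has the following property. For every corruption of at most a $\delta$ fraction of a codeword, any chosen block can be recovered with probability $1-o(1)$ by reading at most $(1+o(1))L/(1-h(2\delta))$ bits.
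\end{corollary}

Both corollaries are proved in Section \ref{sec:cor}. A second construction, given in Section \ref{sec:second}, has almost polylogarithmic locality and slightly superpolynomial length.

\begin{theorem}\label{thm:second}
For every fixed $\epsilon>0$ there are linear SLDCs with
\begin{align}
R_s\geq(1-3\epsilon)N,\qquad N=(\log K)^{O(\log\log\log K)},\qquad M=K^{O(\log\log\log K)}.
\end{align}
\end{theorem}

\subsection{Converse Results}
\begin{theorem}\label{thm:converse}
Every linear SLDC satisfies the following bounds.
\begin{enumerate}
\item[(a)] Suppose that $R_s>N-2$ and that $K$ exceeds an absolute constant. With $\rho=\min\{1,R_s-N+2\}$,
\begin{align}
\log M\geq\frac{\log K}4\left\lfloor\frac{\log K}{3\log(4/\rho)}\right\rfloor.
\end{align}
\item[(b)] Let $r=\max\{1,N-R_s\}$. For every $d\in[1:K]$ with $12dr^d\leq N$, we have $M\geq\frac12\binom Kd$.
\end{enumerate}
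\end{theorem}

The proof is in Section \ref{sec:converse}. Rearranging the two bounds gives their consequence for polynomial length.

\begin{corollary}\label{cor:poly}
Fix $C\geq1$ and let $d=\lfloor C\rfloor+1$. For all large $K$, a linear SLDC with $M\leq K^C$ satisfies
\begin{align}
R_s&\leq N-2+4K^{-1/(12C+3)},\\
R_s&\leq N-\left(N/(12d)\right)^{1/d}\qquad\mbox{if } N\geq12d.
\end{align}
\end{corollary}

So the loss $o(N)$ in Theorem \ref{thm:main} cannot be reduced to $N^{o(1)}$ by linear codes. For $N=2$, every positive constant symbol rate requires length $K^{\Omega(\log K)}$. For $N=3$, the same holds at every constant rate above $1$. Rate exactly $1$ includes the classical three-query problem, which we do not settle.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
\subsection{Example: $K=2$, $N=5$}
Let $W_1=(a_1,a_2)$ and $W_2=(b_1,b_2)$ be vectors over $\F_q$, $q\geq5$. For $t$ in a fixed set of five field elements and $v\in\F_q^3$, define
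\begin{align}
\Phi(t,v)&=t(v_1v_2+v_1v_3+v_2v_3)-2v_1v_2v_3,\\
X_{t,v}&=(a_1+a_2t)\,\Phi(t,v)+(b_1+b_2t)\,(t^3-\Phi(t,v)).
\end{align}
Here $\Phi$ is the homogenized majority polynomial. For any fixed $\beta\in\F_q^3$, both $\Phi(t,\beta)$ and $t^3-\Phi(t,\beta+(t,t,t))$ have degree at most $1$ in $t$.

To recover $W_1$, choose $\beta$ uniformly and read the five symbols with $v=\beta+(t,t,t)$. They are evaluations of $a_2t^4+a_1t^3$ plus a polynomial of degree at most $2$, so interpolation yields $W_1$. To recover $W_2$, use $v=\beta$. The symbol rate is $2$, because the interference avoids the top two degrees.

When $K$ is large and the code is short, the interference will avoid only a small fraction $\lambda$ of the degrees. We therefore replace $t$ by $g$ variables. The monomials below the top band then form a fraction of about $(1-\lambda)^g$ of all monomials, which is negligible once $g\gg1/\lambda$.

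\subsection{General Construction}\label{sec:construction}
Choose integers $A\geq2$, $T\geq1$ and $1/\epsilon\geq20$. Let $\theta=1-3\epsilon-h(3\epsilon)>0$, and set
\begin{align}
g&=TA/\epsilon^4,& s&=\left\lceil\frac{\log K}{\theta g\log A}\right\rceil,& \ell&=gs,\notag\\
w&=\epsilon\ell,& D&=sT(A-1),& \Delta&=gD/\epsilon^2.
\end{align}
All six numbers are integers. Let $q$ be the smallest power of two with
\begin{align}
q\geq\epsilon^{-2}sTA\ln(g/\epsilon), \label{eq:q}
\end{align}
and fix a set $\mathcal A\subset\F_q$ of size $A$.

\paragraph{Labels.} A Hamming ball of radius $3w$ in $\mathcal A^\ell$ has at most $2^{h(3\epsilon)\ell}A^{3\epsilon\ell}\leq A^{(1-\theta)\ell}$ points, and $A^{\theta\ell}\geq K$. Hence we can greedily choose labels $c_1,\ldots,c_K\in\mathcal A^\ell$ at pairwise distance at least $3w$. Split the $\ell$ coordinates into $g$ groups of size $s$, and let $i(j)$ be the group of coordinate $j$.

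\paragraph{Tables.} Define
\begin{align}
\mathcal E&=\{e\in[0:q-1]^g: |e|\leq\Delta\},\qquad N_0=|\mathcal E|,\\
\mathcal G&=\{e\in\mathcal E: |e|>\Delta-w,\mbox{ and $e_i<D$ for at most $\epsilon g$ indices $i$}\}.
\end{align}
Enumerate $\F_q$ as $\alpha_0,\ldots,\alpha_{q-1}$. There is one table for each point of
\begin{align}
\mathcal T=\{(\alpha_{e_1},\ldots,\alpha_{e_g}):e\in\mathcal E\}.
\end{align}
The monomials $t^e$, $e\in\mathcal E$, form a basis of the functions $\mathcal T\to\F_q$. To see this, note that $\mathcal E$ is closed under decreasing coordinates, so these monomials have the same span as the polynomials $\prod_i\prod_{u<e_i}(t_i-\alpha_u)$, $e\in\mathcal E$. The polynomial indexed by $e$ is nonzero at the point indexed by $e'$ exactly when $e'\geq e$ in every coordinate. The evaluation matrix is therefore triangular with nonzero diagonal.

\paragraph{Coded symbols.} For $j\in[1:\ell]$ and $a\in\mathcal A$, define polynomials in $t=(t_1,\ldots,t_g)$ and $v=(v_1,\ldots,v_\ell)$ by
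\begin{align}
\Lambda_{j,a}=\prod_{b\in\mathcal A\setminus\{a\}}\frac{v_j-b\,t_{i(j)}^T}{a-b},\qquad
\overline\Lambda_{j,a}=t_{i(j)}^{T(A-1)}-\Lambda_{j,a}.
\end{align}
For $e\in\mathcal G$, let $J_e=\{j:e_{i(j)}\geq D\}$, so that $|J_e|\geq\ell-w$. Put
\begin{align}
\Phi_{k,e}(t,v)=\prod_{i=1}^gt_i^{\,e_i-D\mathbf 1[e_i\geq D]}
\sum_{\substack{B\subseteq J_e\\|B|<w}}\ \prod_{j\in B}\overline\Lambda_{j,c_{k,j}}\prod_{j\in J_e\setminus B}\Lambda_{j,c_{k,j}}. \label{eq:phi}
\end{align}
Each source symbol is a vector $W_k=(W_{k,e})_{e\in\mathcal G}$ over $\F_q$. The coded symbols are
\begin{align}
X_{t,v}=\sum_{k=1}^K\sum_{e\in\mathcal G}W_{k,e}\,\Phi_{k,e}(t,v),\qquad t\in\mathcal T,\ v\in\F_q^\ell. \label{eq:code}
\end{align}

\paragraph{Decoding sets.} For each $\beta=(\beta_{j,u})\in\F_q^{\ell\times T}$, the source symbol $W_k$ has the decoding set $\{(t,v(t)):t\in\mathcal T\}$, where
\begin{align}
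v_j(t)=c_{k,j}\,t_{i(j)}^T+\sum_{u=0}^{T-1}\beta_{j,u}\,t_{i(j)}^u. \label{eq:query}
\end{align}
Each coordinate of $t$ takes at least $T$ values on $\mathcal T$, so different $\beta$ give different sets. Every position $(t,v)$ lies in exactly $q^{\ell(T-1)}$ of them. Thus the code is perfectly smooth.

\subsection{Correctness and Rate}
\begin{lemma}[Alignment]\label{lem:align}
Let $v(t)$ be given by \eqref{eq:query} for the index $k$. For every $k'\in[1:K]$ and $e\in\mathcal G$, the polynomial
$\Phi_{k',e}(t,v(t))-\mathbf 1[k'=k]\,t^e$
has total degree at most $\Delta-w$.
\end{lemma}
\begin{proof}
After the substitution, $\Lambda_{j,a}$ and $\overline\Lambda_{j,a}$ are polynomials in $t_{i(j)}$ of degree at most $T(A-1)$. Their coefficients in that degree are $\mathbf 1[c_{k,j}=a]$ and $\mathbf 1[c_{k,j}\neq a]$, respectively. Call a factor \emph{deficient} if this coefficient is zero. A term of \eqref{eq:phi} with at least $w$ deficient factors has degree at most $|e|-w\leq\Delta-w$, including the monomial in front.

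Suppose that $k'\neq k$. The labels $c_k$ and $c_{k'}$ differ on at least $2w$ coordinates of $J_e$. For every $B$ in the sum, more than $w$ of these coordinates lie outside $B$, and each of them gives a deficient factor.

Suppose that $k'=k$. If the sum in \eqref{eq:phi} ran over all $B\subseteq J_e$, it would equal $\prod_{j\in J_e}t_{i(j)}^{T(A-1)}$, and the whole expression would be $t^e$. So $t^e-\Phi_{k,e}$ consists of the terms with $|B|\geq w$. In each of them, all factors indexed by $B$ are deficient.
\end{proof}

By Lemma \ref{lem:align}, the decoder for $W_k$ observes the function
\begin{align}
X_{t,v(t)}=\sum_{e\in\mathcal G}W_{k,e}\,t^e+I(t),\qquad t\in\mathcal T, \label{eq:received}
\end{align}
where $\deg I\leq\Delta-w$. Reduction by $t_i^q=t_i$ does not increase the degree, so $I$ is a combination of the monomials $t^e$ with $e\in\mathcal E\setminus\mathcal G$. Expanding \eqref{eq:received} in the monomial basis therefore recovers $W_k$. The symbol rate is $|\mathcal G|$.

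\begin{lemma}[Concentration]\label{lem:count}
Let $\Sigma=\{e\in\mathbb Z_{\geq0}^g:|e|\leq\Delta\}$. Then $|\mathcal G|\geq(1-3\epsilon)|\Sigma|\geq(1-3\epsilon)N_0$.
\end{lemma}
\begin{proof}
Let $e$ be uniform on $\Sigma$. For an integer $a\geq0$, the events $e_i\geq a$ and $|e|\leq\Delta-a$ have the same probability $p(a)$. It is zero for $a>\Delta$, and otherwise
\begin{align}
p(a)=\binom{\Delta-a+g}g\Big/\binom{\Delta+g}g=\prod_{u=1}^g\left(1-\frac a{\Delta+u}\right).
\end{align}
Since $\Delta+g\leq gsTA/\epsilon^2$, we have
\begin{align}
1-\frac{ga}\Delta\leq p(a)\leq\exp\left(-\frac{\epsilon^2a}{sTA}\right). \label{eq:p}
\end{align}
There are three ways to have $e\notin\mathcal G$.
\begin{enumerate}
\item Some $e_i\geq q$. This has probability at most $gp(q)\leq\epsilon$, by \eqref{eq:q}.
\item $|e|\leq\Delta-w$. This has probability $p(w)\leq\exp(-1/\epsilon)\leq\epsilon$.
\item More than $\epsilon g$ coordinates are below $D$. Each coordinate is below $D$ with probability at most $gD/\Delta=\epsilon^2$, so Markov's inequality bounds the probability by $\epsilon$.\qedhere
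\end{enumerate}
\end{proof}

\subsection{Choice of Parameters}\label{sec:parameters}
We first pass from locality $N_0$ to any $N\geq N_0/\epsilon$. Use $\lfloor N/N_0\rfloor$ copies of the code on disjoint parts of the source symbols, with the same $\beta$ in all copies. Fill the remaining tables with duplicates of one existing table, queried at the same position as the original. This gives an SLDC with
\begin{align}
R_s\geq(1-3\epsilon)(N-N_0)\geq(1-4\epsilon)N,\qquad M=Nq^\ell.
\end{align}

Now write $n=\log K$, let $N$ be as in the theorem, and let $T=n^{o(1)}$. Choose
\begin{align}
1/\epsilon=\lceil\log n\rceil,\qquad A=\left\lfloor\frac{\log N}{T\log^6n}\right\rfloor=n^{\gamma+o(1)}.
\end{align}
Then $\theta=1-o(1)$ and $g=O(\log N/\log^2n)$. For large $K$ we have $\ell\leq n/(\theta\log A)+g\leq n$. Since $sTA=\epsilon^4\ell$, we also have $q\leq2\epsilon^2\ell\ln(g/\epsilon)\leq n$. Hence $\log N_0\leq g\log n=o(\log N)$, which gives $N\geq N_0/\epsilon$. Finally,
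\begin{align}
\ell\log q\leq\frac{n\log n}{\theta\log A}+g\log n=\left(\frac1\gamma+o(1)\right)n.
\end{align}
This proves Theorem \ref{thm:main}.\hfill$\square$

\section{Proof of Corollaries \ref{cor:pir} and \ref{cor:errors}}\label{sec:cor}
\subsection{Colluding Databases}
Apply Observation \ref{obs} to the code above. For each $j$, any $T$ databases see the polynomial \eqref{eq:query} at no more than $T$ distinct points. Its $T$ lower coefficients are uniform and independent, so the values at these points are uniform and independent, whatever $c_{k,j}$ is. Different coordinates $j$ use independent randomness. The scheme is therefore $T$-private, which proves Corollary \ref{cor:pir}.\hfill$\square$

\subsection{Adversarial Errors}
Choose the parameters of Section \ref{sec:parameters} with $T=2$ and $N=\lceil K^{1/\log\log K}\rceil$, and use a single copy of the code \eqref{eq:code}. Write field elements in a basis over $\F_2$. The code has $K^{1+o(1)}$ bits, and a decoding set contains $N'=N_0\log q=K^{o(1)}$ bits.

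Let $P$ and $U$ be the spans of the functions $t^e$ on $\mathcal T$ with $e\in\mathcal G$ and $e\in\mathcal E\setminus\mathcal G$, respectively. View them as subspaces of $\F_2^{N'}$, and let $\mathcal B$ be the Hamming ball of radius $2(\delta+\epsilon)N'$ about zero. Take a maximal $\F_2$-subspace $P'\subseteq P$ with $P'\cap(U+\mathcal B)=\{0\}$. Maximality gives $P\subseteq P'+U+\mathcal B$. By Lemma \ref{lem:count},
\begin{align}
L:=\dim_{\F_2}P'\geq\left(1-6\epsilon-h(2\delta+2\epsilon)\right)N'.
\end{align}
Restrict each source symbol so that $\sum_eW_{k,e}t^e\in P'$. By \eqref{eq:received}, the source symbol is uniquely determined whenever at most a $\delta+\epsilon$ fraction of the bits read are corrupted. Indeed, the difference of two candidates lies in $P'\cap(U+\mathcal B)$.

It remains to show that this event is likely. Let $f_t(v)\in[0,1]$ be the fraction of corrupted bits in position $(t,v)$. The fraction of corrupted bits among those read is $F=N_0^{-1}\sum_tf_t(v(t))$, and $\E F\leq\delta$. Since $T=2$, the parts of $v(t)$ and $v(t')$ in group $i$ are equal if $t_i=t_i'$, and independent otherwise. Different groups are independent. Expanding in the real characters of $\F_q^\ell$ gives
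\begin{align}
\operatorname{Cov}\big(f_t(v(t)),f_{t'}(v(t'))\big)=\sum_\xi\widehat f_t(\xi)\widehat f_{t'}(\xi)\leq\frac12\sum_\xi\left(\widehat f_t(\xi)^2+\widehat f_{t'}(\xi)^2\right),
\end{align}
where the sums run over the nonzero $\xi$ supported on the groups with $t_i=t_i'$. Averaging over $t,t'$ and using Parseval's identity, we obtain
\begin{align}
\operatorname{Var}F\leq\max_{i,\alpha}\Pr_{t'\in\mathcal T}[t_i'=\alpha].
\end{align}
For $e$ uniform on $\Sigma$, the most likely value of $e_i$ is $0$, and its probability is at most $g/\Delta=\epsilon^2/D$ by \eqref{eq:p}. Conditioning on $e\in\mathcal E$ at most doubles probabilities, by Lemma \ref{lem:count}. Chebyshev's inequality now gives $\Pr[F>\delta+\epsilon]\leq2/D=o(1)$. This proves Corollary \ref{cor:errors}.\hfill$\square$

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}
We again align interference by degree, but now measure the degree in the bits of $t$. We may assume that $1/\epsilon\geq4$ is an integer. Let $A=\lceil\log K\rceil$ and $\ell=\lceil\log K/\log A\rceil$, and let $q=2^\kappa$ be the smallest power of two greater than $\ell A$. Set
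\begin{align}
g=\lceil\ln(\kappa/\epsilon)\rceil/\epsilon,\qquad\Delta=\epsilon g\kappa.
\end{align}
Choose $\mathcal A\subset\F_q$ of size $A$ and distinct labels $c_k\in\mathcal A^\ell$. For a scalar $z$ and $y\in\F_q^\ell$, define
\begin{align}
\Psi_k(z,y)=z^{q-1-\ell(A-1)}\prod_{j=1}^\ell\ \prod_{b\in\mathcal A\setminus\{c_{k,j}\}}\frac{y_j-bz}{c_{k,j}-b}.
\end{align}
For every fixed $\beta\in\F_q^\ell$,
\begin{align}
\Psi_{k'}(z,\beta+zc_k)=\mathbf 1[k'=k]\,z^{q-1}+\mbox{lower powers of }z. \label{eq:psi}
\end{align}

The \emph{bit degree} of a function $\F_q^g\to\F_q$ is its degree as a multilinear polynomial in the $g\kappa$ bits of $t$. The \emph{weight} of $e\in[0:q-1]^g$ is the total number of ones in the binary expansions of its entries. Each $t_i^{2^u}$ is linear in the bits. Hence, by counting dimensions, the monomials $t^e$ of weight at most $d$ form a basis of the functions of bit degree at most $d$. Let $\mathcal T$ be the set of points with at most $\Delta$ nonzero bits, and let $N=|\mathcal T|$. A function of bit degree at most $\Delta$ is determined by its values on $\mathcal T$.

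Let $\mathcal G$ consist of those $e$ of weight exactly $\Delta$ that have a one in each of the $\kappa$ digit positions, in at least one entry. For $i\leq\Delta$ we have $\binom{g\kappa}{i-1}\leq2\epsilon\binom{g\kappa}i$, so at least $(1-2\epsilon)N$ vectors have weight $\Delta$. A random such vector misses a given digit position with probability at most $(1-\epsilon)^g\leq\epsilon/\kappa$. Thus $|\mathcal G|\geq(1-3\epsilon)N$.

Split each $e\in\mathcal G$ as $e'+e''$, where $e'$ has exactly one $1$ in each digit position and $e''$ has weight $\Delta-\kappa$. For $\omega\in\F_q^g$,
\begin{align}
(\omega\cdot t)^{q-1}=\prod_{u=0}^{\kappa-1}\sum_{i=1}^g\omega_i^{2^u}t_i^{2^u}=\sum_f\omega^ft^f,
\end{align}
where $f$ runs over all vectors with exactly one $1$ in each digit position. The functions $\omega\mapsto\omega^f$ are linearly independent. So there are coefficients $\mu_e(\omega)\in\F_q$ with $\sum_\omega\mu_e(\omega)(\omega\cdot t)^{q-1}=t^{e'}$. For $v=(v_1,\ldots,v_g)\in(\F_q^\ell)^g$, put
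\begin{align}
\Phi_{k,e}(t,v)=t^{e''}\sum_\omega\mu_e(\omega)\,\Psi_k\Big(\omega\cdot t,\ \sum_i\omega_iv_i\Big),
\end{align}
and define $X_{t,v}$ by the formula in \eqref{eq:code}.

The decoding sets of $W_k$ are given by $v_i(t)=\beta_i+t_ic_k$, for $\beta_1,\ldots,\beta_g\in\F_q^\ell$. They partition the positions, so the code is perfectly smooth. Every power $(\omega\cdot t)^u$ with $u<q-1$ has bit degree at most $\kappa-1$. By \eqref{eq:psi}, the decoder therefore observes $\sum_eW_{k,e}t^e$ plus a function of bit degree less than $\Delta$, and recovers $W_k$. Finally, $N\leq q^g$ and $M=Nq^{g\ell}$, where $q=O(\log^2K)$, $q^\ell=K^{O(1)}$ and $g=O(\log\log\log K)$.\hfill$\square$

\section{Converse Proof of Theorem \ref{thm:converse}}\label{sec:converse}
\subsection{Two Lemmas on Tensor Powers}
Let $\Omega_k$ be the $a$-dimensional space of linear forms in $W_k$, and let $\Omega=\bigoplus_k\Omega_k$, with projections $\pr_k$. The coded symbol $X_m$ defines a linear map $\iota_m:V_m\to\Omega$, where $V_m=\F^b$. Its image consists of the forms that can be computed from $X_m$. Decodability means that
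\begin{align}
\Omega_k\subseteq\sum_{m\in S}\iota_m(V_m),\qquad S\in\mathcal S_k. \label{eq:dec}
\end{align}
This property is preserved when we extend the field. It is also preserved, for the other source symbols, when we \emph{delete} $W_k$ by passing to $\Omega/\Omega_k$. We never assume that $\iota_m$ is injective. When $k$ is understood, a bar denotes composition with $\Omega\to\Omega/\Omega_k$.

For a linear map $\alpha:U\to Q$ and a subspace $Z\subseteq Q$, define the \emph{defect}
\begin{align}
\df(\alpha,Z)=1-\frac{\dim\alpha^{-1}(Z)}{\dim U}.
\end{align}
Both proofs start from
\begin{align}
Z^{(d)}=\sum_m\iota_m(V_m)^{\otimes d}\subseteq\Omega^{\otimes d},\qquad\dim Z^{(d)}\leq Mb^d, \label{eq:start}
\end{align}
and remove one tensor factor at a time. Each step reduces the expected dimension by a large factor while keeping the expected defect small. At the end we have $Z^{(0)}\subseteq\Omega^{\otimes0}=\F$, whose defect is $1-\dim Z^{(0)}$. A small defect then forces the initial dimension to have been large.

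For $j\geq1$, let $I_k$ be the kernel of $\Omega^{\otimes j}\to(\Omega/\Omega_k)^{\otimes j}$. Given $Z\subseteq\Omega^{\otimes j}$, let
\begin{align}
Z_k\subseteq(\Omega/\Omega_k)^{\otimes(j-1)}\otimes\Omega_k
\end{align}
be the image of $Z\cap I_k$ under the quotient map in the first $j-1$ factors and $\pr_k$ in the last.

\begin{lemma}[Counting]\label{lem:colors}
$\sum_k\dim Z_k\leq j\dim Z$.
\end{lemma}
\begin{proof}
Choose bases of the spaces $\Omega_k$, and order the resulting basis of $\Omega^{\otimes j}$, whose elements are words of length $j$. The dimension of a subspace equals the number of leading words of its nonzero elements. A leading word of $Z\cap I_k$ is a leading word of $Z$ with a letter from $\Omega_k$. Each word has this property for at most $j$ values of $k$.
\end{proof}

\begin{lemma}[Slicing]\label{lem:slice}
Let $\dim P=c$ and $Z\subseteq Q\otimes P$. There are subspaces $Z[1],\ldots,Z[c]$ of $Q$ such that, for $u$ uniform on $[1:c]$ and every linear map $\alpha:U\to Q$,
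\begin{align}
\E\dim Z[u]=\frac{\dim Z}c,\qquad\E\df(\alpha,Z[u])\leq\df(\alpha\otimes\id_P,Z).
\end{align}
\end{lemma}
\begin{proof}
Fix a basis $p_1,\ldots,p_c$ of $P$. Let $Z[u]$ be the set of coefficients of $p_u$ in the elements of $Z\cap(Q\otimes\langle p_1,\ldots,p_u\rangle)$. These spaces are the successive quotients of a filtration of $Z$, so their dimensions sum to $\dim Z$. Apply the same construction to $Y=(\alpha\otimes\id_P)^{-1}(Z)$. Then $\alpha(Y[u])\subseteq Z[u]$ and $\sum_u\dim Y[u]=\dim Y$, which gives the second claim.
\end{proof}

\subsection{Proof of Part (a)}
Let $c=\rho b=\min\{b,a-(N-2)b\}$. Removing $N-2$ summands from \eqref{eq:dec} loses at most $(N-2)b$ dimensions. Hence, for distinct $m,m'\in S\in\mathcal S_k$, the space $\iota_m(V_m)+\iota_{m'}(V_{m'})$ meets $\Omega_k$ in dimension at least $c$. Over a large enough extension field, there is one linear map $\Omega_k\to\F^c$ that is onto on each of these finitely many intersections. Replace every $\Omega_k$ by its image under such a map.

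Now $\dim\Omega_k=c$, and for each pair $\{m,m'\}$ as above we can fix linear maps $\lambda:\Omega_k\to V_m$ and $\lambda':\Omega_k\to V_{m'}$ such that
\begin{align}
\iota_m\lambda-\iota_{m'}\lambda'\quad\mbox{is the inclusion of $\Omega_k$ in $\Omega$}. \label{eq:link}
\end{align}
Call $(k,m,\lambda)$ and $(k,m',\lambda')$ the two \emph{ports} of the pair. A random port is obtained by choosing uniformly an undeleted index $k$, a set $S\in\mathcal S_k$, a pair in $S$, and one of its two ports. By smoothness, $m$ is uniform and independent of $k$. For $Z\subseteq\Omega^{\otimes j}$, define
\begin{align}
\eta_j(Z)=\E\df\big((\iota_m\lambda)^{\otimes j},Z\big).
\end{align}

\begin{lemma}[Descent through pairs]\label{lem:pairs}
Suppose that $K'\geq2\nu$ source symbols remain, where $\nu$ is a positive integer, and let $Z\subseteq\Omega^{\otimes j}$ with $j\geq1$. One can randomly delete at most $\nu$ source symbols and choose a subspace $Z'$ of the $(j-1)$st tensor power of the remaining space, so that
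\begin{align}
\E\dim Z'\leq\frac{j\nu}{K'c}\dim Z,\qquad\E\,\eta_{j-1}(Z')\leq4\eta_j(Z)+\frac2{\nu\rho^{j-1}}.
\end{align}
\end{lemma}
\begin{proof}
Consider a pair for $W_k$, and write $\alpha=\iota_m\lambda$ and $\alpha'=\iota_{m'}\lambda'$. By \eqref{eq:link}, $\bar\alpha=\bar\alpha'$ and $\pr_k\alpha-\pr_k\alpha'=\id$. If $\alpha^{\otimes j}y$ and $\alpha'^{\otimes j}y$ both lie in $Z$, then their difference lies in $Z\cap I_k$, and its image in $Z_k$ is $(\bar\alpha^{\otimes(j-1)}\otimes\id)y$. Therefore
\begin{align}
\df(\bar\alpha^{\otimes(j-1)}\otimes\id,Z_k)\leq\df(\alpha^{\otimes j},Z)+\df(\alpha'^{\otimes j},Z).
\end{align}
For a random port and an independent uniform $u\in[1:c]$, Lemmas \ref{lem:colors} and \ref{lem:slice} give
\begin{align}
\E\dim Z_k[u]\leq\frac{j\dim Z}{K'c},\qquad\E\df(\bar\alpha^{\otimes(j-1)},Z_k[u])\leq2\eta_j(Z). \label{eq:oneslice}
\end{align}
Draw $\nu$ independent uniform pairs $(k_i,u_i)$. Delete $W_{k_1},\ldots,W_{k_\nu}$, and let $Z'$ be the sum of the images of the spaces $Z_{k_i}[u_i]$. The bound on the dimension follows from \eqref{eq:oneslice}.

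To bound the defect, draw one more pair $(k_{\nu+1},u_{\nu+1})$ and an independent uniform position $m$. For each $i\leq\nu+1$, independently draw a port $(k_i,m,\lambda_i)$ from the conditional distribution given $k_i$ and $m$. Let $U_i\subseteq\Omega_{k_i}^{\otimes(j-1)}$ be the preimage of $Z_{k_i}[u_i]$ under the map in \eqref{eq:oneslice}, taken before the deletions. Put
\begin{align}
Y_i=\lambda_i^{\otimes(j-1)}(U_i)\subseteq V_m^{\otimes(j-1)}.
\end{align}
Given $m$, the spaces $Y_i$ are independent and identically distributed. So the expected increments of $\dim(Y_1+\cdots+Y_i)$ are nonincreasing, and they sum to at most $b^{j-1}$. The last one is therefore at most $b^{j-1}/\nu$.

After the deletions, $\iota_m^{\otimes(j-1)}$ maps $Y_1+\cdots+Y_\nu$ into $Z'$. It follows that $(\iota_m\lambda_{\nu+1})^{\otimes(j-1)}$ maps a subspace of $U_{\nu+1}$ of expected codimension at most $b^{j-1}/\nu$ into $Z'$. Together with \eqref{eq:oneslice}, this bounds the expected defect of the last port by $2\eta_j(Z)+1/(\nu\rho^{j-1})$. Here $k_{\nu+1}$ is uniform over all $K'$ indices. At least half of them are undeleted, so averaging over the undeleted ones at most doubles the bound.
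\end{proof}

Let $d=\lfloor\log K/(3\log(4/\rho))\rfloor$. We may assume that $d\geq1$. Put $\nu=\lceil2(4/\rho)^d\rceil\leq3K^{1/3}$, so that $d\nu\leq K/2$ for large $K$. Start from \eqref{eq:start}, for which $\eta_d(Z^{(d)})=0$, and apply Lemma \ref{lem:pairs} for $j=d,\ldots,1$. At least $K/2$ source symbols remain throughout. We obtain
\begin{align}
\E\,\eta_0(Z^{(0)})\leq\frac2\nu\sum_{j=1}^d(4/\rho)^{j-1}\leq\frac12,
\end{align}
and hence
\begin{align}
\frac12\leq\E\dim Z^{(0)}\leq Mb^d\left(\frac{2d\nu}{Kc}\right)^d=M\left(\frac{2d\nu}{\rho K}\right)^d.
\end{align}
Since $1/\rho\leq K^{1/3}$ and $d\leq\log K$, we have $\rho K/(2d\nu)\geq2K^{1/4}$ for large $K$. Thus $M\geq K^{d/4}$.\hfill$\square$

\subsection{Proof of Part (b)}
We return to the original spaces $\Omega_k$, of dimension $a\geq(N-r)b$. Pass to a finite extension field with $|\F|>N$. For $Z\subseteq\Omega^{\otimes j}$, define $\zeta_j(Z)=\E\df(\iota_m^{\otimes j},Z)$, with $m$ uniform.

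\begin{lemma}[Descent through decoding sets]\label{lem:sets}
Suppose that $K'\geq1$ source symbols remain, and let $Z\subseteq\Omega^{\otimes j}$ with $j\geq1$. One can delete one source symbol and choose a random subspace $Z'$ of the $(j-1)$st tensor power of the remaining space, so that
\begin{align}
\E\dim Z'\leq\frac j{K'b}\dim Z,\qquad\E\,\zeta_{j-1}(Z')\leq\zeta_j(Z)+\frac{6r^j}N.
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:colors}, some $k$ has $\dim Z_k\leq j\dim Z/K'$. This is the index that we delete. Let $P=\F^b$, choose a uniformly random linear map $\pi:\Omega_k\to P$, and put $Z^\pi=(\id\otimes\pi)(Z_k)$. We will show that
\begin{align}
\E_{\pi,m}\df(\bar\iota_m^{\,\otimes(j-1)}\otimes\id_P,Z^\pi)\leq\zeta_j(Z)+6r^j/N. \label{eq:goal}
\end{align}
A random slice of $Z^\pi$ then has the required properties, by Lemma \ref{lem:slice}.

Fix $S\in\mathcal S_k$. By \eqref{eq:dec}, the space $E=\sum_{m\in S}\bar\iota_m(V_m)$ has dimension at most $Nb-a\leq rb$. Also, we can choose subspaces $V_m'\subseteq V_m$ such that the maps $\pr_k\iota_m$ give an isomorphism $\bigoplus_{m\in S}V_m'\to\Omega_k$. Then
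\begin{align}
\sum_{m\in S}(b-\dim V_m')\leq rb, \label{eq:vprime}
\end{align}
and the maps $\pi_m=\pi\,\pr_k\iota_m:V_m'\to P$ are independent and uniform.

Let $Y_m$ consist of those $y\in V_m^{\otimes(j-1)}\otimes V_m'$ for which $\iota_m^{\otimes j}y\in Z$. Its codimension in that space is at most $b^j\df(\iota_m^{\otimes j},Z)$. For a linear map $\sigma:V_m'\to P$, define
\begin{align}
\Gamma_{m,\sigma}:Y_m\to E^{\otimes j}\oplus\big(E^{\otimes(j-1)}\otimes P\big),\qquad
y\mapsto\big(\bar\iota_m^{\,\otimes j}y,\ (\bar\iota_m^{\,\otimes(j-1)}\otimes\sigma)y\big).
\end{align}
If $\sum_m\Gamma_{m,\pi_m}(y_m)=(0,z)$, then $\sum_m\iota_m^{\otimes j}y_m\in Z\cap I_k$, and so $z\in Z^\pi$.

Let $G_m$ be the sum of the images of $\Gamma_{m',\pi_{m'}}$ over $m'\in S\setminus\{m\}$. Let $x_m$ be the expected rank of $\Gamma_{m,\pi_m}$ modulo $G_m$. If the images are added one at a time, in any order, this rank is at most the increase in dimension caused by $m$. Therefore
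\begin{align}
\sum_{m\in S}x_m\leq(rb)^j+(rb)^{j-1}b\leq2r^jb^j. \label{eq:x}
\end{align}

Let $\sigma$ be an independent copy of $\pi_m$. Since $G_m$ is independent of both, the expected rank of $\Gamma_{m,\sigma}$ modulo $G_m$ is also $x_m$. So the subspace $Y_m'\subseteq Y_m$ that both $\Gamma_{m,\pi_m}$ and $\Gamma_{m,\sigma}$ map into $G_m$ has expected codimension at most $2x_m$. Put $\tau=\pi_m-\sigma$. Subtracting the two images shows that
\begin{align}
(\bar\iota_m^{\,\otimes(j-1)}\otimes\tau)\,y\in Z^\pi\qquad\mbox{for all }y\in Y_m'.
\end{align}
Thus the preimage of $Z^\pi$ in $V_m^{\otimes(j-1)}\otimes P$ contains $(\id\otimes\tau)(Y_m')$. The map $\tau$ is uniform and $\dim V_m'\leq b$. A union bound over the lines of $V_m'$ shows that $\tau$ fails to be injective with probability at most $1/(|\F|-1)\leq1/N$. Hence
\begin{align}
\E_\pi\df(\bar\iota_m^{\,\otimes(j-1)}\otimes\id_P,Z^\pi)\leq\frac1N+\frac{b-\dim V_m'}b+\df(\iota_m^{\otimes j},Z)+\frac{2x_m}{b^j}.
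\end{align}
Average over $m\in S$ using \eqref{eq:vprime} and \eqref{eq:x}, and then over $S\in\mathcal S_k$ using smoothness. The result is at most $\zeta_j(Z)+(1+r+4r^j)/N$, which proves \eqref{eq:goal}.
\end{proof}

Start from \eqref{eq:start}, for which $\zeta_d(Z^{(d)})=0$, and apply Lemma \ref{lem:sets} for $j=d,\ldots,1$. Then $\E\,\zeta_0(Z^{(0)})\leq6dr^d/N\leq1/2$, so
\begin{align}
\frac12\leq\E\dim Z^{(0)}\leq Mb^d\cdot\frac{d!}{b^dK(K-1)\cdots(K-d+1)}=M\Big/\binom Kd.
\end{align}
This completes the proof of Theorem \ref{thm:converse}.\hfill$\square$

\section{Discussion}
The exponential length $N^K$ is the cost of attaining capacity exactly. Once the locality is $2^{(\log K)^{\Omega(1)}}$, a $1-o(1)$ fraction of the capacity is compatible with polynomial length, and at a suitable locality $K^{o(1)}$ it is compatible with almost linear length. At locality two, by contrast, linear codes of polynomial length have polynomially small symbol rate.

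The question of \cite{SJ} remains open between these regimes. We do not know whether polylogarithmic locality permits a constant fraction of capacity at polynomial length; Theorem \ref{thm:second} misses this by a factor $\log\log\log K$ in both exponents. For constant $N\geq3$, we do not decide whether any positive constant rate at most $N-2$ allows polynomial length. At length $K^{1+o(1)}$ and locality $K^{1/\log\log K}$, our bounds place the gap to capacity of the best linear code between $\Omega(\sqrt N)$ and $o(N)$. Finally, Theorem \ref{thm:converse} relies on tensor products, and we have no corresponding bound for nonlinear codes.

\end{document}
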